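\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{A min-max characterization of all conformal eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

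\begin{abstract}
Karpukhin and Stern identified the first two conformal eigenvalues of a closed surface $M$ with min-max values of the energy of maps to $\Sp^n$, for $n$ above an unspecified bound depending on the conformal class. They asked whether the higher eigenvalues admit a similar description. We prove one for every $\Lambda_k(M,c)$. It holds as soon as $n+1$ is at least the largest multiplicity of the $k$-th eigenvalue of a Schr\"odinger operator on $M$, in particular for $n\geq 2k+4-2\chi(M)$. For $k=1$ this range is exact on the sphere and the projective plane, and the threshold must grow at least like the square root of the genus. We also characterize $\Lambda_k$ by $k(n+1)$-parameter families for the Ginzburg--Landau energy, and show that the original theorem holds with a bound on $n$ depending only on the topology.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Conformal eigenvalues and sphere-valued maps}
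Let $M$ be a closed connected surface, orientable or not, with Euler characteristic $\chi$ and a conformal class $c$. For a metric $g$ write $0=\lambda_0(g)<\lambda_1(g)\leq\dots$ for the spectrum of the Laplacian $\Delta_g$. The \emph{conformal eigenvalues} are
$$
\Lambda_k=\Lambda_k(M,c)=\sup_{g\in c}\lambda_k(g)\area(M,g).
$$
Metrics attaining these suprema come from harmonic maps to spheres, that is, from critical points of $E(u)=\frac12\int_M|du|^2$. Their existence theory is developed in \cite{Pet1,Pet2,KNPP2}.

Karpukhin and Stern \cite{KS} showed that $\Lambda_1$ and $\Lambda_2$ can be recovered from the variational theory of $E$. They use the Ginzburg--Landau relaxation
$$
E_\epsilon(u)=\int_M\frac12|du|^2+\frac{(1-|u|^2)^2}{4\epsilon^2},\qquad u\in W^{1,2}(M,\R^{n+1}).
$$
By the \emph{min-max energy} of a class of continuous families $y\mapsto F_y$ in this space we mean $\lim_{\epsilon\to0}\inf_F\max_yE_\epsilon(F_y)$. Their first energy $\cE_n$ is that of the families over the ball $\overline B^{n+1}$ with $F_a\equiv a$ for $|a|=1$. Their second energy $\cE_{n,2}$ is that of the families over $(\overline B^{n+1})^2$ with $F_{a,b}\equiv a$ for $|a|=1$ and $F_{a,b}=\tau_b\circ F_{\tau_b(a),-b}$ for $|b|=1$, where $\tau_b$ is the reflection in $b^\perp$.

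\begin{theorem}[{Karpukhin--Stern \cite[Theorems 1.3 and 1.13]{KS}}]\label{thm:KS}
There is $n_0=n_0(M,c)$ such that $2\cE_n=\Lambda_1$ and $2\cE_{n,2}=\Lambda_2$ for all $n\geq n_0$.
\end{theorem}

The number $n_0$ comes from a compactness argument, which gives no estimate for it. The case $k=1$ was extended to dimensions $3$, $4$ and $5$ in \cite{KS2}. In \cite[Section 1.5]{KS} the authors ask for natural families detecting $\Lambda_k$ when $k>2$, or in other words for an energy spectrum of the vector-valued functionals $E_\epsilon$. To our knowledge this question has remained open.

\subsection{Min-max characterization of $\Lambda_k(M,c)$}
Our main result concerns the energy $E$ itself, with no relaxation. The group $O(n+1)$ acts on $W^{1,2}(M,\Sp^n)$ by composition and on $(\R^{n+1})^k$ diagonally. We give $W^{1,2}(M,\Sp^n)$ the weak topology, which on sets of bounded energy agrees with the $L^2$ topology.

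\begin{definition}
A \emph{$k$-sweepout} is a compact $O(n+1)$-invariant set $A\subset W^{1,2}(M,\Sp^n)$ such that every continuous equivariant map $A\to(\R^{n+1})^k$ has a zero. The \emph{$k$-th width} is
$$
\cW_{n,k}(M,c)=\inf\Big\{\sup_{u\in A}E(u):A\text{ is a $k$-sweepout}\Big\},\qquad\inf\varnothing=\infty.
$$
\end{definition}

This is the Krasnoselskii genus construction with $O(n+1)$ in place of $O(1)$; see \cite{Bar} for such index theories. Let $m_k(M)$ be the largest multiplicity of the $k$-th eigenvalue of an operator $\Delta_g-V$ on $M$, where $g$ and $V$ are smooth and eigenvalues are numbered from $0$. By the work of Cheng, Besson and Nadirashvili \cite{Ch,Bes,Nad}, see also \cite{Kok},
\begin{equation}\label{eq:mult}
m_k(M)\leq 2k+5-2\chi .
\end{equation}

\begin{theorem}[Min-max characterization of $\Lambda_k$]\label{thm:main}
Let $k\geq1$ and $n+1\geq m_k(M)$. Then for every conformal class $c$,
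$$
\cW_{n,k}(M,c)=\tfrac12\Lambda_k(M,c),
$$
and the infimum is attained by $\{u\in W^{1,2}(M,\Sp^n):2E(u)\leq\Lambda_k\}$. In particular, this holds whenever $n\geq 2k+4-2\chi$.
\end{theorem}

\subsection{Families with $k(n+1)$ parameters}
The question in \cite{KS} is phrased in terms of $k(n+1)$-dimensional families. For $E_\epsilon$ there is a simple choice. Let $\cO_{n,k}$ be the min-max energy of the class of \emph{odd} continuous maps
$$
\Sp^{k(n+1)}\to W^{1,2}(M,\R^{n+1}).
$$
The scalar case is close to the Allen--Cahn spectrum of Gaspar and Guaraco \cite{GG}. We will see that $\cW_{n,k}\leq\cO_{n,k}$ and $\cO_{n,1}\leq\cE_n$.

\begin{theorem}\label{thm:odd}
Let $k\geq1$ and let $\mathcal M=\cO_{n,k}$. If $k=1$ one may also take $\mathcal M=\cE_n$, and if $k=2$ one may also take $\mathcal M=\cE_{n,2}$.
\begin{itemize}
\item[(a)] If $n+1>24(k+1)$, then
$$
\Lambda_k\leq2\mathcal M\leq\Big(1-\frac{24(k+1)}{n+1}\Big)^{-1}\Lambda_k .
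$$
\item[(b)] If $n+1>(k+1)\max\{48,\ \Lambda_k/\pi+3-2\chi\}$, then $2\mathcal M=\Lambda_k$. In particular, equality holds for $n\geq Ck(k+|\chi|)$, where $C$ is a universal constant.
\item[(c)] If $M$ is orientable of genus $\gamma\geq1$ and $n\geq6\gamma+8$, then $2\cE_n=\Lambda_1$.
\end{itemize}
\end{theorem}

Thus $n_0$ in Theorem \ref{thm:KS} can be taken independent of $c$. Parts (b) and (c) use the following explicit form of \cite[Proposition 1.18]{KS}. Here $\nul_S(\Phi)=\dim\ker(\Delta_g-|d\Phi|^2)$.

\begin{proposition}\label{prop:nullity}
Every nonconstant harmonic map $\Phi\colon M\to\Sp^n$ satisfies
$$
\nul_S(\Phi)\leq\frac{E(\Phi)}{\pi}+3-2\chi .
$$
In particular, the same bound holds for the dimension of the linear span of $\Phi(M)$.
\end{proposition}

Equality holds for the identity map of $\Sp^2$.

\subsection{Sharpness}
Some restriction on $n$ is necessary, and it must involve the topology.

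\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[(a)] If $M=\Sp^2$ or $M=\mathbb{RP}^2$, then $2\cW_{n,1}=\Lambda_1$ if and only if $n+1\geq m_1(M)$.
\item[(b)] There is $\kappa>0$ with the following property. For every large integer $d$, the orientable surface of genus $(d-1)(d-2)/2$ carries a conformal class for which
$$
2\cE_n\geq2\cW_{n,1}\geq\Big(1+\frac\kappa n\Big)\Lambda_1\qquad\text{for all }2\leq n\leq\kappa d .
$$
\end{itemize}
\end{theorem}

So for $k=1$ the order $1/n$ of the error in Theorem \ref{thm:odd}(a) cannot be improved uniformly in $(M,c)$. S\'evennec \cite{Sev} proved that $m_1(M)\leq5-\chi$ when $\chi<0$. For the genera $\gamma$ in (b), the best threshold for $\cW_{n,1}$ valid in all conformal classes therefore lies between $\kappa\sqrt\gamma$ and $2\gamma+2$.

\subsection{Ideas of the proofs}
Theorem \ref{thm:main} is proved without constructing explicit families and without bubbling analysis. The inequality $\int|du|^2\leq\Lambda_k\essinf|u|^2$ is a system of quadratic inequalities $\int|du|^2-V|u|^2\leq0$, one for each potential $V>0$ of mass $\Lambda_k$. After a finite-dimensional approximation, we regard $u$ as a matrix. The inequalities are then linear in $P=uu^T$, and zeros of equivariant maps can be found by a fixed point argument on the convex set of all positive semidefinite $P$ of trace one. The difficulty is that $P$ must have rank at most $n+1$. Kakutani's theorem gives rank at most $m_k+k$. A homological argument mod $2$ removes the extra $k$, and this is what makes the range exact in Theorem \ref{thm:sharp}(a).

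The link between quadratic inequalities and the eigenvalues of the associated pencil is the subject of \cite{AL}. The relation between low-rank solutions and multiplicities goes back to work of Bohnenblust and of Friedland and Loewy \cite{FL}. Vinokurov \cite{Vin} uses the operators $uu^T$ to study maximizing measures, and multiplicity bounds control the target dimension in \cite{Pet1,Pet2,KNPP2}.

Theorem \ref{thm:odd} follows the scheme of \cite{KS} with two new estimates. One is Proposition \ref{prop:nullity}, which combines the nodal count of \cite{Ch,Bes} with an area bound for nodal discs in the spirit of \cite{BdC}. The other bounds the energy of a critical point of $E_\epsilon$ by its Morse index, using test fields of the kind found in \cite{Kar,KS2}. The surfaces in Theorem \ref{thm:sharp}(b) are modelled on complete graphs, as in \cite{CC}.

\subsection{Discussion}
Two applications of Theorem \ref{thm:KS} in \cite{KS}, the regularity of maximal measures and a strict bound for Steklov eigenvalues, have since been extended to all $k$ by other methods; see \cite{AS} and also \cite{Vin}. We do not revisit them.

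Some questions are left open. We do not know whether $m_k(M)$ is the exact threshold outside the cases of Theorem \ref{thm:sharp}(a), nor whether the energies in Theorem \ref{thm:odd} stabilize as early as $\cW_{n,k}$ does. Also, as in \cite{KS}, the parametrized families of Theorem \ref{thm:odd} are taken for the relaxed energy. We do not prove the corresponding equality for weakly continuous sphere-valued families over a ball or a sphere.

\subsection{Plan of the paper}
Section \ref{sec:prelim} collects the results we quote. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Section \ref{sec:odd} contains the proofs of Theorem \ref{thm:odd} and Proposition \ref{prop:nullity}, and Section \ref{sec:sharp} that of Theorem \ref{thm:sharp}.

\subsection*{Notation convention}
We write $N=n+1$ and fix a metric $g\in c$ of area one. Integrals are over $M$ and with respect to $dv_g$ unless indicated otherwise.

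\section{Preliminaries}\label{sec:prelim}

\subsection{Schr\"odinger operators}
For $V\in C^\infty(M)$ let $\nu_0(V)<\nu_1(V)\leq\dots$ be the eigenvalues of $\Delta_g-V$. For scalar or vector-valued $u$ put
$$
Q_V(u)=\int|du|^2-V|u|^2 .
$$
If $N\geq m_k(M)$, then
\begin{equation}\label{eq:gap}
\nu_k(V)<\nu_{k+N}(V)\qquad\text{for every }V.
\end{equation}
We will also use that
\begin{equation}\label{eq:mass}
V\geq0\ \text{ and }\ \int V>\Lambda_k\quad\Longrightarrow\quad\nu_k(V)<0 .
\end{equation}
For $V>0$ this holds because $\lambda_k(Vg)<1$. In general, choose $s<1$ with $s\int V>\Lambda_k$, apply the positive case to $sV+t$, and let $t\downarrow0$. Then $Q_{sV}\leq0$ on a space of dimension $k+1$, and $Q_V$ is negative definite on that space.

Set $\Lambda_0=0$. By \cite{CES}, \cite{KNPP1} and \cite{Has} respectively, for $k\geq1$,
\begin{equation}\label{eq:known}
\Lambda_k\geq\Lambda_{k-1}+8\pi,\qquad\Lambda_k(\Sp^2)=8\pi k,\qquad\Lambda_k\leq C(k+|\chi|),
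\end{equation}
with $C$ universal.

\subsection{Harmonic maps to $\Sp^n$}
A harmonic map $\Phi\colon M\to\Sp^n$ solves $\Delta_g\Phi=|d\Phi|^2\Phi$. Its \emph{spectral index} $\ind_S(\Phi)$ is the index of $Q_{|d\Phi|^2}$ on scalar functions, and $\ind_E(\Phi)$ is its Morse index for $E$. By \eqref{eq:mass},
\begin{equation}\label{eq:EindS}
2E(\Phi)\leq\Lambda_{\ind_S(\Phi)} .
\end{equation}
Suppose that $\Phi$ is nonconstant and that its image spans a space of dimension $r$. Then $\ind_E(\Phi)$ is the index of $\Phi$ as a map to $\Sp^{r-1}$ plus $(N-r)\ind_S(\Phi)$, see \cite{Kar}. The first summand is at least $r-3$ by a theorem of El Soufi. Both facts are recalled in \cite[Section 2.2]{KS}. Hence
\begin{equation}\label{eq:split}
\ind_E(\Phi)\geq\max\{r-3,0\}+(N-r)\ind_S(\Phi).
\end{equation}

\subsection{Ginzburg--Landau functionals}\label{sec:GL}
We need the following results from \cite{KS}, where $n\geq2$.
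\begin{itemize}
\item[(i)] $E_\epsilon$ is $C^2$, satisfies the Palais--Smale condition, and has Fredholm Hessian at critical points \cite[Proposition 3.1]{KS}.
\item[(ii)] $2\cE_n\geq\Lambda_1$ and $2\cE_{n,2}\geq\Lambda_2$. These energies are limits of critical values $E_\epsilon(u_\epsilon)$, where $u_\epsilon$ has Morse index at most $N$ and $2N$ respectively \cite[Propositions 3.4, 3.5, 4.1, 4.4]{KS}.
\item[(iii)] Let $u_\epsilon$ be critical points of index at most $m$ with $E_\epsilon(u_\epsilon)\to e<\infty$ as $\epsilon\to0$. Then there are harmonic maps $\Psi_0\colon M\to\Sp^n$ and $\Psi_1,\dots,\Psi_l\colon\Sp^2\to\Sp^n$ with $\sum E(\Psi_i)=e$ and $\sum\ind_E(\Psi_i)\leq m$. This is \cite[Lemma 3.6]{KS}, which builds on \cite{LW}.
\item[(iv)] If $M$ has positive genus and $n>5$, there is a harmonic map $\Psi\colon M\to\Sp^n$ with $E(\Psi)=\cE_n$ and $\ind_E(\Psi)\leq N$. Moreover, $\cE_n\leq4\pi\deg\phi$ for every nonconstant holomorphic map $\phi\colon M\to\Sp^2$ \cite[Theorem 3.8 and Proposition 3.3]{KS}.
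\end{itemize}

\section{The equivariant min-max construction}\label{sec:main}

\subsection{The lower bound}
\begin{lemma}\label{lem:lower}
For all $n,k\geq1$ one has $2\cW_{n,k}\geq\Lambda_k$.
\end{lemma}
\begin{proof}
Let $h\in c$, and let $\varphi_0,\dots,\varphi_{k-1}$ be the first $k$ eigenfunctions of $\Delta_h$. The map $u\mapsto(\int\varphi_iu\,dv_h)_{i}$ is continuous and equivariant, so it has a zero $u$ in any $k$-sweepout. Summing the Rayleigh inequalities for the components of $u$ gives $2E(u)\geq\lambda_k(h)\area(M,h)$.
\end{proof}

\subsection{The upper bound}
We first state a fixed point theorem, which is proved in Section \ref{sec:fixed}. Fix $D>k+N$. For a real symmetric $D\times D$ matrix $Q$, let $\nu_0(Q)\leq\dots\leq\nu_{D-1}(Q)$ be its eigenvalues. Let $T(Q)$ be the sum of the eigenspaces with eigenvalue at most $\nu_k(Q)$. Put
$$
\cU=\{Q:\nu_k(Q)<\nu_{k+N}(Q)\},
$$
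so that $k+1\leq\dim T(Q)\leq k+N$ for $Q\in\cU$. Let $\cP$ be the convex set of positive semidefinite matrices of trace one, and let $\cP_N\subset\cP$ consist of those of rank at most $N$.

\begin{proposition}\label{prop:fixed}
For any continuous maps $Q\colon\cP\to\cU$ and $L\colon\cP\to\Hom(\R^D,\R^k)$ there is $P\in\cP_N$ with
$$
\im P\subset T(Q(P))\cap\ker L(P).
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $S=\{u\in W^{1,2}(M,\Sp^n):2E(u)\leq\Lambda_k\}$ is compact and invariant. By Lemma \ref{lem:lower} it suffices to show that $S$ is a $k$-sweepout. Suppose instead that $\phi\colon S\to(\R^N)^k\setminus\{0\}$ is continuous and equivariant.

\smallskip
\emph{Step 1: quadratic inequalities.} Choose smooth positive functions $V_1=1,V_2,\dots$ of integral one that are $C^0$-dense among all such functions. Let $K$ be the set of $u\in W^{1,2}(M,\R^N)$ with $\|u\|_{L^2}=1$ and
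\begin{equation}\label{eq:K}
\int|du|^2\leq\Lambda_k\int V_i|u|^2\qquad\text{for all }i .
\end{equation}
This set is invariant and compact in $L^2$. Condition \eqref{eq:K} says that $\int|du|^2\leq\Lambda_k\essinf|u|^2$. If the essential infimum were zero, then $u$ would be a constant of norm one, which is absurd. So it is positive, and $|d(u/|u|)|\leq|du|/|u|$ shows that $u/|u|\in S$. By dominated convergence, $u\mapsto u/|u|$ is $L^2$-continuous on $K$. Thus $\psi(u)=\phi(u/|u|)$ is continuous, equivariant and nowhere zero on $K$.

\smallskip
\emph{Step 2: linearization.} For $f=(f^1,\dots,f^k)\in C^\infty(M,\R^k)$ write
$$
f\cdot u=\Big(\int f^1u,\dots,\int f^ku\Big)\in(\R^N)^k .
$$
We claim that there is a continuous $O(N)$-invariant map $f$ from $L^2(M,\R^N)$ to a finite-dimensional subspace of $C^\infty(M,\R^k)$ such that
\begin{equation}\label{eq:lin}
f(u)\cdot u\neq0\qquad\text{for all }u\in K .
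\end{equation}

Given $v\in K$, let $R=\{\int\varphi v:\varphi\in C^\infty(M)\}\subset\R^N$. Then $v$ takes values in $R$ almost everywhere, so it is fixed by the orthogonal map equal to $1$ on $R$ and $-1$ on $R^\perp$. By equivariance $\psi(v)\in R^k$. Hence $\psi(v)=f_v\cdot v$ for some smooth $f_v$. The function $u\mapsto\langle\psi(u),f_v\cdot u\rangle$ on $K$ is continuous, invariant and positive at $v$. It is therefore positive at all points of $K$ within some $L^2$-distance $r_v$ of the orbit $O(N)v$. Cover $K$ by finitely many such open neighbourhoods and set
$$
f(u)=\sum_v\big(r_v-\dist_{L^2}(u,O(N)v)\big)_+\,f_v .
$$
Then $\langle\psi(u),f(u)\cdot u\rangle>0$ on $K$, which proves the claim.

\smallskip
\emph{Step 3: approximate solutions.} Fix $p\in\mathbb N$, and let $\Omega$ be the convex hull of the potentials $(\Lambda_k+\frac1p)V_i$, $i\leq p$. Identify $\R^D$ isometrically with the span of the first $D$ eigenfunctions of $\Delta_g$, and restrict the forms $Q_V$ to it. As $D\to\infty$, the $j$-th eigenvalue of the restriction decreases to $\nu_j(V)$, uniformly on $\Omega$ by Dini's theorem. By \eqref{eq:gap} and \eqref{eq:mass}, we can choose $D$ and $\delta>0$ so that for all $V\in\Omega$ the restricted form lies in $\cU$ and has $\nu_k\leq-\delta$.

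Let $Q_1,\dots,Q_p$ be the matrices of the forms belonging to the $p$ given potentials. For $P\in\cP$ define
$$
\mu(P)=\max_i\tr(Q_iP),\qquad w_i(P)=\big(\tr(Q_iP)-\mu(P)+\delta\big)_+,\qquad Q(P)=\frac{\sum_i w_i(P)Q_i}{\sum_i w_i(P)} .
$$
Then $Q\colon\cP\to\cU$ is continuous, and
\begin{equation}\label{eq:QP}
\tr(Q(P)P)\geq\mu(P)-\delta,\qquad\nu_k(Q(P))\leq-\delta .
\end{equation}

A map $u\colon M\to\R^N$ with components in $\R^D$ is a $D\times N$ matrix. The assignment $u\mapsto uu^T$ identifies the quotient of $\{\|u\|_{L^2}=1\}$ by $O(N)$ homeomorphically with $\cP_N$. So $f$ descends to $\cP_N$, and we extend it continuously to $\cP$ by Tietze's theorem. Put $L(P)\varphi=\int\varphi f(P)\in\R^k$.

Let $P=u_pu_p^T$ be the matrix given by Proposition \ref{prop:fixed}. The components of $u_p$ lie in $\im P\subset\ker L(P)$, so $f(u_p)\cdot u_p=0$. Since $\im P\subset T(Q(P))$, we have $\tr(Q(P)P)\leq\nu_k(Q(P))$, and \eqref{eq:QP} gives $\mu(P)\leq0$. That is,
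$$
\int|du_p|^2\leq\Big(\Lambda_k+\frac1p\Big)\int V_i|u_p|^2\qquad\text{for }i\leq p .
$$

\smallskip
\emph{Step 4: the limit.} Taking $i=1$ shows that $u_p$ is bounded in $W^{1,2}$. A subsequence converges weakly in $W^{1,2}$ and strongly in $L^2$ to some $u$. Then $u\in K$ and $f(u)\cdot u=0$, contradicting \eqref{eq:lin}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fixed}}\label{sec:fixed}
In this subsection $H_*$ denotes Borel--Moore homology, and all coefficients are in $\mathbb Z_2$. We use three standard facts about locally compact semialgebraic sets; see \cite{Bre} for the general theory.
\begin{itemize}
\item[(H1)] A proper map with nonempty contractible fibres induces an isomorphism on $H_*$ (Vietoris--Begle).
\item[(H2)] If $X'\subset X$ is closed, then $H_b(X')\to H_b(X)\to H_b(X\setminus X')$ is exact.
\item[(H3)] If $\dim X\leq b$, a class in $H_b(X)$ vanishes provided that it vanishes on each set of an open cover. Indeed, in a triangulation such a class is just a locally finite $b$-cycle.
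\end{itemize}

Let $B=\cU\times\Hom(\R^D,\R^k)$. This is an open subset of a Euclidean space, whose dimension we denote by $b$. Define
$$
Z=\{(Q,L,P)\in B\times\cP:\im P\subset T(Q)\cap\ker L\},\qquad Z_N=Z\cap(B\times\cP_N).
$$
These sets are semialgebraic. They are closed in $B\times\cP$, since $Z$ is given by the equations $(Q-\nu_k(Q))_+P=0$ and $LP=0$. The projection $Z\to B$ is proper. Its fibres are convex, and they are nonempty because $\dim T(Q)>k$. By (H1) there is a unique $z\in H_b(Z)$ projecting to the fundamental class $[B]$. The main point is that $z$ is supported in $Z_N$.

\smallskip
\emph{Step 1: $\dim Z\leq b$.} Consider the part of $Z$ where $\dim T(Q)=k+r$ and $L|_{T(Q)}$ has rank $k-s$. The first condition forces $\nu_k=\dots=\nu_{k+r-1}$, which has codimension at least $\frac{r(r+1)}2-1$ in $Q$. For fixed $Q$, the second has codimension $s(r+s)$ in $L$. The matrix $P$ is supported on a space of dimension $r+s$, so it depends on $\frac{(r+s)(r+s+1)}2-1$ parameters. This part of $Z$ thus has dimension at most
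$$
b-\frac{r(r+1)}2-s(r+s)+\frac{(r+s)(r+s+1)}2=b-\frac{s(s-1)}2\leq b .
$$

\smallskip
\emph{Step 2: local representatives of low rank.} For $k+1\leq d\leq k+N$, let $B_d\subset B$ be the open set where $\nu_{d-1}(Q)<\nu_d(Q)$. These sets cover $B$. On $B_d$ the span $T_d(Q)$ of the first $d$ eigenvectors depends smoothly on $Q$ and contains $T(Q)$. Set
\begin{align*}
\widetilde B&=\{(Q,L,W):(Q,L)\in B_d,\ W\subset T_d(Q)\cap\ker L\text{ a subspace of dimension }d-k\},\\
\widetilde Z&=\{(Q,L,W,P)\in\widetilde B\times\cP:\im P\subset T(Q)\cap W\}.
\end{align*}

The space $\widetilde B$ is a vector bundle over the Grassmann bundle of pairs $(Q,W)$. The choice of $W$ adds $k(d-k)$ dimensions and the condition $L|_W=0$ removes as many, so $\widetilde B$ is a manifold of dimension $b$. The projection $\widetilde B\to B_d$ is proper. It is a homeomorphism over the dense open set where $L|_{T_d(Q)}$ is onto, and so it sends $[\widetilde B]$ to $[B_d]$.

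Both $T(Q)$ and $W$ lie in $T_d(Q)$, so $\dim(T(Q)\cap W)\geq(k+1)+(d-k)-d=1$. By (H1) there is $\tilde z\in H_b(\widetilde Z)$ projecting to $[\widetilde B]$. Forgetting $W$ gives a proper map $\widetilde Z\to Z|_{B_d}$, whose image lies in $Z_N$ because $d-k\leq N$. The image of $\tilde z$ projects to $[B_d]$. By (H1) over $B_d$, it equals the restriction of $z$. Consequently $z$ vanishes on $(Z\setminus Z_N)|_{B_d}$.

By Step 1 and (H3), $z$ vanishes on $Z\setminus Z_N$. By (H2), it is the image of a class $z'\in H_b(Z_N)$.

\smallskip
\emph{Step 3: intersection with a graph.} Let $\mathbb A$ be the affine space of symmetric matrices of trace one. Put $a=\dim\mathbb A$ and $X=B\times\mathbb A$. Extend the given maps $Q$ and $L$ to $\mathbb A$ by composing with the nearest point projection onto $\cP$, and define
$$
\sigma\colon\mathbb A\to X,\qquad\sigma(P)=(Q(P),L(P),P).
$$
For closed semialgebraic $C\subset X$, Poincar\'e duality gives an isomorphism $H_b(C)\cong H^a(X,X\setminus C)$ which is natural in $C$. Let $\zeta\in H^a(X,X\setminus Z_N)$ be dual to $z'$.

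The image of $z'$ in $H_b(B\times\cP)$ projects to $[B]$, so it equals $[B\times\{\mathrm{pt}\}]$. Hence the image of $\zeta$ in $H^a(X,B\times(\mathbb A\setminus\cP))$ is the pullback of the generator $\theta\in H^a(\mathbb A,\mathbb A\setminus\cP)$. Applying $\sigma^*$ to this image returns $\theta\neq0$. If $\sigma(\mathbb A)$ missed $Z_N$, then this pullback would factor through $H^a(\mathbb A,\mathbb A)=0$. So $\sigma(P)\in Z_N$ for some $P$, which is the assertion. \qed

\section{The min-max construction for odd families}\label{sec:odd}

\subsection{Basic properties}
\begin{lemma}\label{lem:odd}
One has $\cW_{n,k}\leq\cO_{n,k}$ and $\cO_{n,1}\leq\cE_n$. Moreover, $\cO_{n,k}$ is the limit as $\epsilon\to0$ of critical values $E_\epsilon(u_\epsilon)$, where $u_\epsilon$ has Morse index at most $kN$.
\end{lemma}
\begin{proof}
Assume that $\cO_{n,k}<\infty$, and let $S=\{u\in W^{1,2}(M,\Sp^n):E(u)\leq\cO_{n,k}\}$. A continuous equivariant map $\phi\colon S\to\R^{kN}$ is odd, and it extends to a continuous odd map on $L^2(M,\R^N)$. Take odd families with $\max E_\epsilon\leq\cO_{n,k}+\epsilon$. By the Borsuk--Ulam theorem each contains a zero of $\phi$. As $\epsilon\to0$, these zeros subconverge in $L^2$ to a zero in $S$. Thus $S$ is a $k$-sweepout, which gives the first inequality.

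A family $F$ over $\overline B^N$ with $F_a\equiv a$ on the boundary defines an odd family over $\Sp^N$. Namely, send $(a,t)$ to $F_a$ if $t\geq0$ and to $-F_{-a}$ if $t\leq0$. This gives the second inequality.

If $\epsilon^{-2}>\lambda_k(g)$, the Hessian of $E_\epsilon$ at $0$ is negative definite on a space of dimension $(k+1)N>kN$. A small sphere in that space shows that the min-max level of $E_\epsilon$ is below $E_\epsilon(0)$. We may therefore work on the Hilbert manifold $(W^{1,2}(M,\R^N)\setminus\{0\})/\pm1$, where the odd families become a homotopy-invariant class of maps from $\mathbb{RP}^{kN}$. By (i) of Section \ref{sec:GL}, the min-max theorem with index bounds \cite[Chapter 10]{Gh} applies. It gives a critical point at the min-max level whose index is at most the dimension $kN$ of the families.
\end{proof}

\subsection{Energy bounds from index bounds}
\begin{proposition}\label{prop:index}
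Let $N>24(k+1)$, and let $u\colon M\to\R^N$ be a critical point of $E_\epsilon$ of Morse index at most $kN$. Then
$$
2E_\epsilon(u)\leq\Big(1-\frac{24(k+1)}N\Big)^{-1}\Lambda_k .
$$
\end{proposition}
\begin{proof}
The map $u$ is smooth and solves $\Delta_gu=Vu$ with $V=\epsilon^{-2}(1-|u|^2)$. We have $(\frac12\Delta_g+\epsilon^{-2}|u|^2)(1-|u|^2)=|du|^2$. By the maximum principle, either $V\equiv0$, in which case $E_\epsilon(u)=0$, or $V>0$. Assume the latter and put $\lambda=\lambda_k(Vg)$. Then
$$
2E_\epsilon(u)=\int V|u|^2+\tfrac12V(1-|u|^2)\leq\int V\leq\Lambda_k/\lambda .
$$
It remains to show that $\lambda\geq1-24(k+1)/N$, and we may assume that $\lambda<1$.

The Hessian of $E_\epsilon$ at $u$ is $\mathcal H(X)=Q_V(X)+2\epsilon^{-2}\int\langle u,X\rangle^2$. Given a smooth map $Y\colon M\to\R^N$, put
$$
h=\langle u,Y\rangle,\qquad\alpha=\langle du,Y\rangle,\qquad X=Y-hu .
$$
For any smooth $Y'$, testing the equation of $u$ with $hY'$ gives
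$$
Q_V(hu,Y')=\int dh\cdot\big(\langle u,dY'\rangle-\langle du,Y'\rangle\big).
$$
Hence $Q_V(hu)=\int|u|^2|dh|^2$ and $Q_V(hu,Y)=\int|dh|^2-2\,dh\cdot\alpha$. Since $|u|\leq1$,
$$
Q_V(X)\leq Q_V(Y)+\int\big(4\,dh\cdot\alpha-|dh|^2\big)\leq Q_V(Y)+4\int|\alpha|^2 .
$$
Also $\langle u,X\rangle=h(1-|u|^2)$. Therefore
\begin{equation}\label{eq:hess}
\mathcal H(X)\leq Q_V(Y)+R(Y),\qquad R(Y):=\int4|\alpha|^2+2V(1-|u|^2)h^2 .
\end{equation}

Let $\varphi_0,\dots,\varphi_k$ be the first $k+1$ eigenfunctions of the metric $Vg$, orthonormal in $L^2(V\,dv_g)$. Let $\mathcal F=\operatorname{span}(\varphi_i)\otimes\R^N$, with the norm $\|Y\|^2=\int V|Y|^2$. On $\mathcal F$ we have $Q_V\leq-(1-\lambda)\|\cdot\|^2$.

Put $y_i^2=\int\varphi_i^2|du|^2$. Testing the equation of $u$ with $\varphi_i^2u$ gives
$$
y_i^2=\int V\varphi_i^2|u|^2-2\int\varphi_i\,d\varphi_i\cdot\langle u,du\rangle\leq1+2y_i,
$$
so $y_i\leq1+\sqrt2$. The trace of the nonnegative form $R$ on $\mathcal F$ is thus
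$$
\sum_i\Big(4y_i^2+2\int V(1-|u|^2)|u|^2\varphi_i^2\Big)\leq(k+1)\Big(4(1+\sqrt2)^2+\frac12\Big)<24(k+1).
$$
So fewer than $24(k+1)/(1-\lambda)$ eigenvalues of $R$ are at least $1-\lambda$. On the span of the other eigenvectors, $Q_V+R$ is negative definite. By \eqref{eq:hess}, the map $Y\mapsto X$ sends this span injectively to a space on which $\mathcal H$ is negative definite. Hence
$$
kN\geq(k+1)N-\frac{24(k+1)}{1-\lambda},
$$
which is the required bound on $\lambda$.
\end{proof}

\subsection{Stabilization}
We prove Theorem \ref{thm:odd}, using Proposition \ref{prop:nullity}, whose proof follows in Section \ref{sec:nullity}.

\begin{proof}[Proof of Theorem \ref{thm:odd}]
By Lemmas \ref{lem:lower} and \ref{lem:odd} and by (ii) of Section \ref{sec:GL}, in each case $2\mathcal M\geq\Lambda_k$ and $\mathcal M=\lim E_\epsilon(u_\epsilon)$ for critical points $u_\epsilon$ of index at most $kN$. Part (a) now follows from Proposition \ref{prop:index}.

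(b) Since $N>48(k+1)$, part (a) gives $\mathcal M\leq\Lambda_k$. Let $\Psi_0,\dots,\Psi_l$ be the harmonic maps given by (iii), and put $j_i=\ind_S(\Psi_i)$. Note that $j_i=0$ if $\Psi_i$ is constant. By Proposition \ref{prop:nullity} and the inequality $\chi\leq\chi(\Sp^2)$, the image of each nonconstant $\Psi_i$ spans a space of dimension at most $r:=\Lambda_k/\pi+3-2\chi$. Then \eqref{eq:split} gives
$$
kN\geq(N-r)\sum_ij_i .
$$
Our hypothesis $N>(k+1)r$ says that $(k+1)(N-r)>kN$, so $\sum_ij_i\leq k$. By \eqref{eq:EindS} and \eqref{eq:known},
$$
2\mathcal M=\sum_i2E(\Psi_i)\leq\Lambda_{j_0}(M,c)+8\pi\sum_{i\geq1}j_i\leq\Lambda_k(M,c).
$$
The last assertion of (b) follows from the third estimate in \eqref{eq:known}.

(c) The Riemann surface $(M,c)$ has a nonconstant meromorphic function of degree at most $(\gamma+3)/2$. So the map $\Psi$ in (iv) has energy at most $2\pi(\gamma+3)$. By Proposition \ref{prop:nullity}, its image spans a space of dimension $r\leq6\gamma+5$. If $\ind_S(\Psi)\geq2$, then \eqref{eq:split} gives $N\geq r-3+2(N-r)$. Hence $N\leq r+3\leq6\gamma+8$, contrary to the hypothesis. So $\ind_S(\Psi)=1$, and $2\cE_n\leq\Lambda_1$ by \eqref{eq:EindS}.
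\end{proof}

\subsection{Proof of Proposition \ref{prop:nullity}}\label{sec:nullity}
We use the following Faber--Krahn inequality, see \cite{Ban,BdC}. A smooth closed disc of curvature at most $1$ and area $A<4\pi$ has first Dirichlet eigenvalue at least that of the cap of area $A$ in the unit sphere. For $A<2\pi$ the latter eigenvalue exceeds $2$.

\begin{lemma}\label{lem:disc}
Let $\varphi\not\equiv0$ solve $\Delta_g\varphi=|d\Phi|^2\varphi$. If a nodal domain $\Omega$ of $\varphi$ is homeomorphic to an open disc, then $\frac12\int_\Omega|d\Phi|^2\geq2\pi$.
\end{lemma}
\begin{proof}
Uniformize $\Omega$ by a coordinate $z$, and put $\xi=\Phi_z$ and $\rho=2|\xi|^2$. Then $\frac12|d\Phi|^2g=\rho|dz|^2$. The harmonic map equation reads $\xi_{\bar z}=-|\xi|^2\Phi$. As $\xi\cdot\Phi=0$, it gives
$$
\partial_z|\xi|^2=\xi_z\cdot\bar\xi,\qquad\partial_z\partial_{\bar z}|\xi|^2=|\xi_z|^2-|\xi|^4 .
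$$
By the Cauchy--Schwarz inequality, for $t>0$,
$$
\partial_z\partial_{\bar z}\log(|\xi|^2+t)=\frac{|\xi_z|^2-|\xi|^4}{|\xi|^2+t}-\frac{|\xi_z\cdot\bar\xi|^2}{(|\xi|^2+t)^2}\geq-|\xi|^2 .
$$
So the smooth metric $(\rho+2t)|dz|^2$ has curvature at most $\rho/(\rho+2t)\leq1$.

Suppose that the $\rho$-area of $\Omega$ is less than some $A<2\pi$. For $s>0$ the function $(|\varphi|-s)_+$ on $\Omega$ is supported in a closed coordinate disc. Its Rayleigh quotient for $\rho|dz|^2$ tends to $2$ as $s\to0$, and replacing $\rho$ by $\rho+2t$ only lowers the quotient. For fixed $s$ and small $t$, the disc has area less than $A$ in the new metric. When $s$ is small, this contradicts the Faber--Krahn inequality.
\end{proof}

Let $r=\nul_S(\Phi)$ and $\ell=\lfloor r/2\rfloor$. The components of $\Phi$ lie in the kernel of $\Delta_g-|d\Phi|^2$, so $\ell\geq1$. Recall the local structure of functions in this kernel \cite{Ch}. At a zero of order $q$, the leading Taylor term is a harmonic polynomial of degree $q$, and $2q$ nodal arcs meet there. Vanishing to order at least $\ell$ at a given point therefore imposes at most $2\ell-1<r$ linear conditions. So some $\varphi\not\equiv0$ in the kernel has a zero of order at least $\ell$.

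The nodal set $G$ of $\varphi$ is a finite graph, with $\chi(G)=\sum(1-q)\leq1-\ell$, where the sum is over its vertices. Each nodal domain $\Omega_i$ is a connected noncompact surface. Thus $\chi(\Omega_i)\leq1$, with equality only for a disc. Since
$$
\sum_i\chi(\Omega_i)=\chi-\chi(G)\geq\chi+\ell-1,
$$
at least $\chi+\ell-1$ nodal domains are discs. Lemma \ref{lem:disc} gives $E(\Phi)\geq2\pi(\chi+\ell-1)$. Hence $r\leq2\ell+1\leq E(\Phi)/\pi+3-2\chi$. \qed

\section{Sharpness}\label{sec:sharp}

\subsection{The sphere and the projective plane}
We prove Theorem \ref{thm:sharp}(a). The round metrics show that \eqref{eq:mult} is an equality here, so $m_1(\Sp^2)=3$ and $m_1(\mathbb{RP}^2)=5$. One implication is Theorem \ref{thm:main}.

Conversely, suppose that $2\cW_{n,1}=\Lambda_1$. The round metric attains $\Lambda_1$ by \cite{Her,LY}. Every $1$-sweepout contains a map of mean zero for that metric. Taking a weak limit, we obtain $u\colon M\to\Sp^n$ of mean zero with $2E(u)\leq\Lambda_1$. Its components are then first eigenfunctions.

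Let $\mathcal V$ be the first eigenspace. The multiplication map $\mathrm{Sym}^2\mathcal V\to C^\infty(M)$ is injective. For $\Sp^2$ this is clear. For $\mathbb{RP}^2$, the square of the Legendre polynomial $P_2$ has nonzero components in degrees $0$, $2$ and $4$. So the image, being rotation invariant, has dimension $1+5+9=15=\dim\mathrm{Sym}^2\mathcal V$. Consequently the condition $|u|^2=1$ determines the tensor $\sum_au^a\otimes u^a$. It must be the rotation invariant tensor, which has rank $\dim\mathcal V$. Hence $N\geq\dim\mathcal V=m_1(M)$. \qed

\subsection{Surfaces modelled on complete graphs}
We now prove Theorem \ref{thm:sharp}(b). Below, $C$ denotes constants independent of $d$ and $n$.

Choose $d-1$ disjoint discs of radius $2\rho$ in the unit sphere, where $\rho$ is a fixed small multiple of $d^{-1/2}$. Remove the concentric discs of radius $\rho$, and take $d$ copies $\Sigma_1,\dots,\Sigma_d$ of the resulting surface. Join each pair $\Sigma_i,\Sigma_j$ by a cylinder $C_{ij}=[0,1]\times\R/\mathbb Z$ with the metric $\delta^{-2}dt^2+d\theta^2$, where
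$$
\binom d2\delta=\frac{32}\pi .
$$
We glue the boundary circles with constant speed and compatibly with orientations. The result is a Riemann surface $(M,c)$ of genus $(d-1)(d-2)/2$. Note that $\delta\leq Cd^{-2}$ and
$$
\int_{C_{ij}}|du|^2=\iint\big(\delta|u_t|^2+\delta^{-1}|u_\theta|^2\big)\,dt\,d\theta .
$$

\begin{lemma}\label{lem:exupper}
$\Lambda_1(M,c)\leq8\pi+C/d$.
\end{lemma}
\begin{proof}
It suffices to bound $\int V$ for smooth $V>0$ such that $Q_V$ has index at most one. Fix $i\neq j$ and $0<s\leq1$. Let $U_s=U_s^{ij}$ be the union of $\Sigma_i\cup C_{ij}\cup\Sigma_j$ with the portions $\{t<s\}$ of the other cylinders attached to $\Sigma_i$ or $\Sigma_j$. Here $t$ is measured from $\Sigma_i$ or $\Sigma_j$.

\emph{Case 1: for some pair, $Q_V$ is negative on a function supported in $\overline{U_{1/3}}$.} Then $Q_V\geq0$ on functions vanishing on $U_{1/3}$. Test with the function that is $0$ on $U_{1/3}$, is $1$ outside $U_{2/3}$, and is linear in $t$ in between. This gives $\int_{M\setminus U_{2/3}}V\leq6\delta d$.

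Let $\eta$ be $1$ on $U_{2/3}$, $0$ outside $U_1$, and linear in between. As $U_1$ has genus zero, there is a conformal embedding $\Phi\colon U_1\to\Sp^2$. By Hersch's lemma \cite{Her}, after a M\"obius transformation the components of $\eta\Phi$ are orthogonal to the positive ground state of $\Delta_g-V$. Then $Q_V(\eta\Phi)\geq0$, and so
$$
\int_{U_{2/3}}V\leq\int\eta^2|d\Phi|^2+|d\eta|^2\leq8\pi+6\delta d .
$$
Adding the two bounds gives the claim.

\emph{Case 2: for every pair, $Q_V\geq0$ on functions supported in $\overline{U_{1/3}}$.} Define three kinds of functions, each extended by zero, with $t$ measured from $\Sigma_i$:
\begin{itemize}
\item $v_i=1$ on $\Sigma_i$, and $v_i=\cos(\pi t/2)$ on the adjacent cylinders;
\item $\zeta_i=1$ on $\Sigma_i$, and $\zeta_i=(1-3t)_+$ on the adjacent cylinders;
\item $\tau_{ij}=\min\{t,1-t\}$ on $C_{ij}$.
\end{itemize}
By assumption, $\int V\zeta_i^2\leq3\delta d$ and $\int V\tau_{ij}^2\leq\delta$. Since $v_i^2\leq C(\zeta_i^2+\sum_j\tau_{ij}^2)$, it follows that $\int Vv_i^2\leq C/d$.

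We have $\sum v_i^2=1$ and $\sum\int|dv_i|^2=\binom d2\delta\pi^2/4=8\pi$. So the matrix $(Q_V(v_i,v_j))$ has trace $8\pi-\int V$. It has at most one negative eigenvalue. At any point at most two of the $v_i$ are nonzero, so this eigenvalue is at least $-2\max_i\int Vv_i^2$. Hence $8\pi-\int V\geq-C/d$.
\end{proof}

\begin{lemma}\label{lem:exlower}
If $d$ is large, then $2\cW_{n,1}(M,c)\geq8\pi+1/N-C/d$ for all $n\geq1$.
\end{lemma}
\begin{proof}
For $u\in W^{1,2}(M,\Sp^n)$, let $a_i$ be the mean of $u$ over $\Sigma_i$ in the round metric. Every $1$-sweepout contains a map with $\sum a_i=0$, and we bound the energy of such a map from below. Put $e_i=\int_{\Sigma_i}|du|^2$ and $e=\sum e_i$.

Functions on $\Sigma_i$ extend across the removed discs with Dirichlet energy increased by a bounded factor. So the Poincar\'e inequality holds on $\Sigma_i$ with a uniform constant. As $|u|=1$, there are $b_i\in\Sp^n$ with
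$$
|b_i-a_i|^2\leq Ce_i,\qquad\int_{\Sigma_i}|u-b_i|^2\leq Ce_i .
$$
In particular $|\sum b_i|^2\leq Cde$. The scaled trace inequality on the disjoint annuli with radii $\rho$ and $2\rho$ gives
$$
\int_{\partial\Sigma_i}|u-b_i|^2\,d\theta\leq C\Big(e_i+\rho^{-2}\int_{\Sigma_i}|u-b_i|^2\Big)\leq Cde_i .
$$

Let $\dist$ be the spherical distance. We have $\int_{C_{ij}}|du|^2\geq\delta\int\dist(u(0,\theta),u(1,\theta))^2\,d\theta$, and $\dist^2$ is Lipschitz with a universal constant. Summing over the cylinders and applying Cauchy--Schwarz on the $d(d-1)$ boundary circles, we obtain
\begin{equation}\label{eq:cyl}
\int|du|^2\geq e+\delta\sum_{i<j}\dist(b_i,b_j)^2-C\delta d\sqrt{de}.
\end{equation}

For $x=\sin y$ with $|y|\leq\pi/2$,
$$
\arccos^2x-\frac{\pi^2}4+\pi x=y^2-\pi(y-\sin y)\geq\Big(1-\frac{\pi^2}{12}\Big)y^2\geq\frac{x^2}6 .
$$
The Gram matrix $x_{ij}=\langle b_i,b_j\rangle$ has trace $d$ and rank at most $N$, so $\sum_{i,j}x_{ij}^2\geq d^2/N$. Therefore
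$$
\delta\sum_{i<j}\dist(b_i,b_j)^2\geq\frac\delta2\Big(\frac{\pi^2d^2}4-\pi\Big|\sum b_i\Big|^2+\frac{d^2}{6N}\Big)\geq8\pi+\frac1N-\frac{Ce}d .
$$
Insert this into \eqref{eq:cyl}. Since $C\delta d\sqrt{de}\leq e/2+C'/d$, and $Ce/d\leq e/2$ for large $d$, the lemma follows.
\end{proof}

If $\kappa$ is small and $n\leq\kappa d$, the two lemmas give $2\cW_{n,1}-\Lambda_1\geq\frac1{4n}$. They also give $\Lambda_1\leq9\pi$ for large $d$. Finally, $\cE_n\geq\cW_{n,1}$ by Lemma \ref{lem:odd}. After decreasing $\kappa$ if necessary, this proves Theorem \ref{thm:sharp}(b). \qed

\end{document}
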